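# The exact value of strategizing against mean-based learners in first-price auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein and Zhao showed that a strategic bidder cannot beat the Stackelberg utility against a mean-based no-regret learner in a full-information first-price auction, but can beat it by a logarithmic factor in some Bayesian instances. We solve every instance. The optimal long-run utility is the same against all mean-based learners, is given by a one-dimensional recursion, and is attained by nondecreasing bids. We also determine the worst-case ratio to the Stackelberg utility exactly, for every grid size and number of types. With $N$ possible bids it is $\ln N-\ln\ln N+o(1)$. Finally, we answer, up to the constant in the exponent, their question of how many optimizer actions are needed to exploit polytope swap regret.

## 1. Introduction

### 1.1 Model

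We use the model of Rubinstein and Zhao [RZ], with the bid increment scaled to 1. Bids and values lie in $\{0,\dots,n\}$, where $n=N-1\ge2$. The *optimizer* has value $a$. In each of $T$ rounds the *learner* draws an independent private value $v_t$ from a prior with distribution function $D$. The players bid simultaneously, the higher bid wins and is paid, and ties go to the learner. The optimizer may be randomized and adaptive.

Let $b_t$ be the optimizer's bid and $G^t_j=\#\{s\le t:b_s\le j\}$. A bid $y$ is *near-leading* in round $t$ if
$$(v_t-y)G^{t-1}_y\ \ge\ \max_k\,(v_t-k)G^{t-1}_k-\gamma T .$$
The learner is *$\gamma$-mean-based* [BMSW] if it plays each other bid with probability at most $\gamma$, and *mean-based* if $\gamma=o(1)$. We use only the following consequence.

**(MB)** The expected number of rounds in which the learner's bid is not near-leading is at most $n\gamma T$.

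Rescaling the increment changes $\gamma$ by a constant factor. Including the current round in the scores, as [RZ] do, changes it by at most $n/T$.

The *Stackelberg utility* $V$ is the most the optimizer can earn in one round by committing to a mixed strategy. The learner best-responds, choosing among best responses in the optimizer's favor.

### 1.2 Previous results

The first main theorem of [RZ] (Theorem 1.1) has two parts.

- If the learner has one possible value, and is both mean-based and no-regret, the optimizer earns at most $VT+o(T)$.
- On a particular family of Bayesian instances, the optimizer earns $\Omega(\log(n/a))\cdot VT$.

To our knowledge these remain the best results for this problem. They give no optimal strategy for Bayesian instances and no upper bound on the gap.

Other work on strategic robustness in auctions [KSS, Z, CLWZ] bounds the revenue of a strategic seller. Optimal play against mean-based learners is known for selling [BMSW] and for linear contracts [GKS+]. In general games it is NP-hard even to approximate [SV].

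The second main theorem of [RZ] (Theorem 1.2) concerns general Bayesian games without negligible contexts. It shows that a learner with linear polytope swap regret [MMSS] is exploitable in a game with $T$ optimizer actions. They show that the original number of actions can be insufficient, and ask for the minimum number. The theorem was extended to polytope games in [ACM+]. We know of no previous answer to the question.

### 1.3 New results

Put $r_j=(a-j)_+$ and
$$\phi_x(k)=\min\Big\{x,\ \frac{1-x}{(k-1)_+}\Big\}\qquad(0\le x\le1).$$
Throughout, a fraction with denominator zero is $+\infty$. Define $W=W_n$ by $W_0=0$ and
$$W_j=\max_{0\le x\le1}\Big\{(1-x)W_{j-1}+r_j\,\mathbb E_v\,\phi_x(v-j+1)\Big\}.\tag{1}$$
The maximand is piecewise linear, with breakpoints $1/(v-j+1)$. So if the prior has $m$ support points, prefix sums compute $W$ in $O(nm)$ arithmetic operations.

**Theorem 1 (exact value).** Against a $\gamma$-mean-based learner, every optimizer strategy has expected utility at most $WT+aN(\gamma T+1)$. One fixed nondecreasing bid sequence earns at least $WT-aN(\gamma T+1)$ against every $\gamma$-mean-based learner.

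Next define
$$\rho_{n,m}=\max\Big\{\sum_{i=1}^s(k_i-k_{i-1})\phi_x(k_i):\ x\in[0,1],\ s\le m,\ 0=k_0<k_1<\dots<k_s\le n\Big\},$$
where the $k_i$ are integers.

**Theorem 2 (exact worst-case ratio).** If the prior has at most $m$ support points, then $V\le W\le\rho_{n,m}V$. For every $n$ and $m$, some such instance has $W=\rho_{n,m}V>0$. Moreover:

1. The worst-case ratio over all priors is
$$\rho_{n,n}=1+\max_{1\le k\le n}\Big(1-\frac1k\Big)\sum_{i=k}^{n-1}\frac1i=\ln n-\ln\ln n+o(1).$$
2. We have $\rho_{n,m}\le m$, and $\rho_{n,m}\to m$ as $n\to\infty$.

The case $m=1$ recovers the full-information result of [RZ] without the no-regret hypothesis.

Two types already allow exploitation. Take $a=2$, and let $v=2$ or $3$ with probabilities $2/3$ and $1/3$. Then $V=1/3$, while bidding 0 and then 1 for half the time each attains $W=5/12$.

The next result holds uniformly in the fineness of the grid.

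**Theorem 3.** Fix $2\le a\le n$, put $H=n/a$, and let $\ell$ solve $\ell e^\ell=H$. The maximum of $W/V$ over priors lies in $[\ell-1,\ell+6]$. It is therefore $\ln H-\ln\ln H+O(1)$ as $H\to\infty$.

We can also let the optimizer draw an independent private value in each round, from a fixed prior. A commitment is then a randomized map from its values to bids.

**Theorem 4 (private values on both sides).** Suppose the learner is $\gamma$-mean-based and has at most $m$ possible values. The optimizer's expected utility is at most
$$\min\Big\{m,\ \sum_{k=1}^n\frac1k\Big\}\,VT+nN(\gamma T+1).$$

By Theorem 2, the factor $m$ is best possible, and the harmonic factor is best possible up to a factor $1+o(1)$.

For the last result, consider a Bayesian game with $M$ optimizer actions, $N$ learner actions, $C$ contexts with probabilities $p_c$, and utilities $u_O,u_L$ in $[-1,1]$. A *transcript* is a sequence of optimizer actions $i_t$ and learner strategies $\beta_t\in\Delta([N])^C$. Its *polytope swap regret* is
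$$\min_{(\mu_t)}\ \max_\pi\ \sum_t\mathbb E_{f\sim\mu_t}\big[u_L(i_t,\pi(f))-u_L(i_t,f)\big].$$
Here $\mu_t$ ranges over distributions on pure strategies $f\in[N]^C$ with mean $\beta_t$, and $\pi$ maps pure strategies to pure strategies.

A *realization* of the transcript is a game $\mathcal G'$, with the same $N,C,p$ and utilities in $[-1,1]$, together with actions $i'_t$ such that $u'_L(i'_t,\cdot,\cdot)=u_L(i_t,\cdot,\cdot)$. Its *gain* is $\sum_tu'_O(i'_t,\beta_t)-T\,V(\mathcal G')$. In this language, [RZ] prove that if $\min_cp_c=\Omega(1)$, then regret $\Omega(T)$ yields a realization with $T$ actions and gain $\Omega(T)$.

**Theorem 5 (number of actions).**

(a) Every realization can be replaced by one with at most $M(2C)^{NC}$ optimizer actions and at least the same gain.

(b) There is an absolute constant $C_0$ such that the following holds for all $C\ge C_0$ and $N\ge2$. There is a game with $M=2$ and uniform prior, and a constant $\kappa=\kappa(N,C)>0$. For infinitely many $T$, this game has a transcript with polytope swap regret at least $\kappa T$ for which no realization with at most $C^{NC/20}$ optimizer actions has positive gain.

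Thus for $M=2$ and $C\ge C_0$, the number of actions needed in the worst case is $C^{\Theta(NC)}$, independently of $T$.

**Ideas used from elsewhere.** Padding with zero bids and replacing losing bids by zero come from [RZ]. Lemma 6 is a form of ironing [My]. The shape of the optimal commitment in Section 3 is due to Xu and Ligett [XL]; we prove the recursive form we need. Theorem 5 adapts Bárány's volume argument for counting facets, and uses a theorem of Bárány and Pór [BP].

## 2. Proof of Theorem 1

For $0\le F_0\le\dots\le F_n$, write $f_j=F_j-F_{j-1}$ and
$$w_j(F,v)=\min\Big\{f_j,\ \frac{F_{j-1}}{(v-j)_+}\Big\},\qquad \Psi(F)=\sum_{j=1}^nr_j\,\mathbb E_v\,w_j(F,v).$$
These functions are positively homogeneous in $F$. Setting $F_{j-1}=1-x$ shows by induction that $W_j$ is the maximum of the first $j$ terms of $\Psi$ subject to $F_j=1$. Hence
$$W=\max\{\Psi(F):F_n=1\}\le a.\tag{2}$$

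The sequence $r_j$ is nonnegative and nonincreasing, so summation by parts gives
$$\sum_{i\le j}\alpha_i\le\sum_{i\le j}\alpha'_i\ \text{ for all }j\quad\Longrightarrow\quad\sum_jr_j\alpha_j\le\sum_jr_j\alpha'_j.\tag{3}$$

### 2.1 The strategy

Take an optimal $F$ in (2) with $f_j=0$ whenever $r_j=0$. This is possible because $x=0$ is then optimal in (1).

Let $z=\lfloor\gamma T\rfloor+1$. If $z>T$, the claimed lower bound is nonpositive, and always bidding zero suffices. Otherwise put $g_j=\lceil(T-z)F_j\rceil$. Play the nondecreasing sequence in which exactly $z+g_j$ bids are at most $j$. It never earns negative utility.

Just before the $s$-th bid equal to $j\ge1$, we have $G_{j-1}=z+g_{j-1}$ and $G_k=z+g_{j-1}+s-1$ for all $k\ge j$. So for value $v$, the score of bid $j-1$ exceeds that of every bid $k\ge j$ by at least
$$z+g_{j-1}-(v-j)(s-1).$$
If $(v-j)(s-1)\le g_{j-1}$, this exceeds $\gamma T$, and every near-leading bid loses to $j$. The number of such $s$ is at least
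$$\min\Big\{g_j-g_{j-1},\ \frac{g_{j-1}}{(v-j)_+}\Big\}\ge(T-z)\,w_j(F,v)-1.$$
By (MB), the expected utility is at least
$$(T-z)W-an-an\gamma T\ \ge\ WT-aN(\gamma T+1).$$

### 2.2 Two lemmas

**Lemma 6 (ironing).** Let $0<X_0\le\dots\le X_n$. There is a nondecreasing $F\ge X$ with $F_n=X_n$ and the following property. For every value $v$ and every maximizer $k$ of $j\mapsto(v-j)X_j$, we have $F_k=X_k$ and
$$(v-j)f_j\ge F_{j-1}\quad(1\le j\le k),\qquad (v-j)f_j\le F_{j-1}\quad(j>k).$$

*Proof.* Let $1/F$ be the greatest convex minorant of $j\mapsto1/X_j$. Then $F\ge X$, with equality at $0$ and $n$. The convex sequence $1/F$ is minimized at $n$, so $F$ is nondecreasing.

If $v=0$, then $k=0$ and the claim is clear. Otherwise $U=(v-k)X_k>0$. The affine function $(v-j)/U$ lies below $1/X$ and touches it at $k$. It therefore lies below $1/F$. So $F_k=X_k$, and $k$ maximizes $(v-j)F_j$.

For $c>0$, the set
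$$\{j:(v-j)F_j\ge c\}=\{j:1/F_j\le(v-j)/c\}$$
is an interval by convexity. Thus $(v-j)F_j$ is nondecreasing on $[0,k]$ and nonincreasing on $[k,v-1]$. Its increment at $j$ is $(v-j)f_j-F_{j-1}$, which gives the inequalities for $j<v$. For $j\ge v$ the required inequality is trivial. ∎

Now fix an arbitrary bid sequence and a real $z>0$. Put $X^t_j=G^t_j+z$ and $X=X^T$. Let $\lambda_t(v)$ be the smallest maximizer of $j\mapsto(v-j)X^t_j$. Call round $t$ a *$v$-win* if $\lambda_t(v)<b_t$.

For fixed $v$, let $A_j$ be the number of $v$-wins with $b_t\le j$, and let $U^t_k=\max_{h\le k}(v-h)X^t_h$. The next lemma bounds $A_j$ using only the final counts, whatever the order of the bids.

**Lemma 7.** For $0\le j<v$,
$$A_j\le\sum_{k<j}\frac{U^T_k}{(v-k)(v-k-1)}\qquad\text{and}\qquad vA_j\le jX_j .$$

*Proof.* For $k<j$ put $c_k=\frac1{v-k-1}-\frac1{v-k}>0$. Consider the potential
$$L^t=\frac{U^t_j}{v-j}-\sum_{k<j}c_kU^t_k .$$
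Since $U^0_k=vz$ for all $k$, we have $L^0=z$. Fix a round $t$, and write $\Delta_k=U^t_k-U^{t-1}_k\ge0$ for $k\le j$.

*The potential rises by at most 1.* Let $h\le j$ attain $U^t_j$. Then $\Delta_j\le v-h$. For $h\le k\le j$ we have $U^t_k=U^t_j$ and $U^{t-1}_k\le U^{t-1}_j$, so $\Delta_k\ge\Delta_j$. Hence
$$L^t-L^{t-1}\le\Delta_j\Big(\frac1{v-j}-\sum_{k=h}^{j-1}c_k\Big)=\frac{\Delta_j}{v-h}\le1.$$

*It does not rise if $b_t>j$, or if $t$ is a $v$-win with $b_t\le j$.* In the first case nothing changes. In the second, $\lambda=\lambda_t(v)<b_t\le j$, so
$$U^t_j=(v-\lambda)X^t_\lambda=(v-\lambda)X^{t-1}_\lambda\le U^{t-1}_j$$
and $\Delta_j=0$.

It follows that $L^T\le z+G^T_j-A_j=X_j-A_j$. Since $U^T_j\ge(v-j)X_j$, this gives the first inequality. Also $U^T_k\le U^T_j$ for $k<j$, so $L^T\ge U^T_j/v\ge(v-j)X_j/v$. This gives the second. ∎

### 2.3 The upper bound

Apply Lemma 6 to $X$, obtaining a single $F$ for all values. We claim that for every $v$ and $j$,
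$$A_j\le\sum_{i=1}^jw_i(F,v).\tag{4}$$

Let $k$ maximize $(v-j)X_j$. By Lemma 6, $w_i=F_{i-1}/(v-i)$ for $i\le k$, and $w_i=f_i$ for $i>k$. There are three cases.

- If $j=0$, both sides of (4) vanish.
- If $1\le j\le k$, then $j<v$. For $h<j$ we have $U^T_h\le\max_{i\le h}(v-i)F_i=(v-h)F_h$. Lemma 7 gives $A_j\le\sum_{h<j}F_h/(v-h-1)$, which is (4).
- If $j>k$, then $A_j-A_k\le X_j-X_k\le F_j-F_k=\sum_{i=k+1}^jw_i$. Add (4) for $k$.

By (2), (3) and (4), every bid sequence satisfies
$$\mathbb E_v\sum_tr_{b_t}\mathbf 1[t\text{ is a }v\text{-win}]\le\Psi(F)\le(T+z)W.\tag{5}$$

Now take $z=\gamma T+N$. One round changes the difference between two scores by at most $n$. So if $y$ is near-leading in round $t$ and $k>y$, then
$$(v_t-y)X^t_y-(v_t-k)X^t_k\ge-\gamma T-n+z(k-y)>0.$$
Thus $\lambda_t(v_t)\le y$. Whenever the optimizer beats a near-leading bid, round $t$ is therefore a $v_t$-win.

Whether $t$ is a $v$-win depends only on $v$ and $b_1,\dots,b_t$, and $v_t$ is independent of these bids. By (5) and (MB), the expected utility is at most
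$$(T+z)W+an\gamma T\le WT+aN(\gamma T+1).\qquad∎$$

## 3. A recursion for the Stackelberg utility

Define $V_0=0$ and $V_j=V_{j-1}+\delta_j$, where
$$\delta_j=\max\Big\{0,\ \max_{\theta\in\{j,\dots,n\}}\frac{r_jD(\theta)-V_{j-1}}{\theta-j+1}\Big\}.\tag{6}$$
Since the prior is supported on $\{0,\dots,n\}$, this implies
$$r_jD(j+y)\le V_{j-1}+(y+1)\delta_j=V_j+y\delta_j\qquad\text{for all real }y\ge0.\tag{7}$$

**Lemma 8.** $V=V_n$.

*Proof that $V\le V_n$.* Let $G$ be the distribution function of a commitment. Take $z>0$, put $X=G+z$, and obtain $F$ from Lemma 6.

Fix a value $v$, a best response $y$ to $G$, and a maximizer $k$ of $(v-j)X_j$. Padding strictly favors lower bids, so $k\le y$. The optimizer thus wins with a bid at most $j$ with probability $(G_j-G_y)_+\le(F_j-F_k)_+$. By (3), its utility against $v$ is at most $\sum_{j>k}r_jf_j$.

By Lemma 6, $j>k$ implies $(v-j+1)f_j\le F_j$. Let $\theta_j$ be the largest $\theta\in\{j,\dots,n\}$ with $(\theta-j+1)f_j\le F_j$. By (7), the expected utility is at most
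$$\sum_jr_jf_jD(\theta_j)\le\sum_j(f_jV_{j-1}+F_j\delta_j)=\sum_j(F_jV_j-F_{j-1}V_{j-1})=F_nV_n.\tag{8}$$
Here $F_n=1+z$. Let $z\to0$.

*Proof that $V\ge V_n$.* We have $\delta_j>0$ exactly when $r_j>V_{j-1}$. These indices form an initial segment $1,\dots,J$, possibly empty. For $j\le J$, now let $\theta_j$ be the largest maximizer in (6).

The $\theta_j$ are nondecreasing. Suppose instead that $\theta'=\theta_{j+1}<\theta_j=\theta$. Optimality of $\theta$ at step $j$, and the choice of $\theta'$ as the largest maximizer at step $j+1$, give
$$\frac{\delta_j}{r_j}\le\frac{D(\theta)-D(\theta')}{\theta-\theta'}<\frac{\delta_{j+1}}{r_{j+1}}.$$
On the other hand, $r_{j+1}\le r_j$ and (7) give
$$\frac{\delta_{j+1}}{r_{j+1}}=\frac{D(\theta')-V_j/r_{j+1}}{\theta'-j}\le\frac{D(\theta')-V_j/r_j}{\theta'-j}\le\frac{\delta_j}{r_j},$$
a contradiction.

Define a commitment by $F_j=1$ for $j\ge J$ and, working downwards, $f_j=F_j/(\theta_j-j+1)$ for $1\le j\le J$. Raising the learner's bid from $j-1$ to $j$ changes its utility by $(v-\theta_j)f_j$ if $j\le J$, and by $-1$ otherwise.

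So bidding $\#\{j\le J:\theta_j<v\}$ is a best response. The optimizer's bid $j\in\{1,\dots,J\}$ beats it exactly when $v\le\theta_j$. The calculation (8), summed over $j\le J$, now holds with equality and gives utility $V_J=V_n$. ∎

## 4. The worst-case ratio

### Proof of Theorem 2

Taking $x=0$ or $x=1/(\theta-j+1)$ in (1) shows by induction that $W_j\ge V_j$.

Write $\rho=\rho_{n,m}$, and note that $\rho\ge1$. We prove $W_j\le\rho V_j$ by induction. Let $K=\max\{1,v-j+1\}$. Its support is $k_1<\dots<k_s$, with $s\le m$ and $k_s\le n$. By (7),
$$r_j\Pr[K\le k_i]\le V_{j-1}+k_i\delta_j.$$
The function $\phi_x$ is nonincreasing and at most $x$. Reading $\phi_x(k_{s+1})$ as 0, we obtain
$$\begin{aligned}r_j\,\mathbb E\,\phi_x(K)&=\sum_ir_j\Pr[K\le k_i]\big(\phi_x(k_i)-\phi_x(k_{i+1})\big)\\&\le V_{j-1}\phi_x(k_1)+\delta_j\sum_i(k_i-k_{i-1})\phi_x(k_i)\\&\le xV_{j-1}+\rho\delta_j.\end{aligned}$$
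Since $\phi_x(K)=\phi_x(v-j+1)$, it follows that
$$W_j\le\max_x\{(1-x)\rho V_{j-1}+xV_{j-1}+\rho\delta_j\}\le\rho V_j.$$

*Tightness.* Take $x,k_1,\dots,k_s$ attaining $\rho$. Let $a=2$ and $\Pr[v=k_i]=(k_i-k_{i-1})/k_s$. Then $V=\max_{\theta\ge1}D(\theta)/\theta=1/k_s$, while $W\ge\mathbb E\,\phi_x(v)=\rho/k_s$.

*Item 1.* Since $\phi_x$ is nonincreasing, $k_i=i$ is optimal when $s$ is unrestricted. The piecewise linear function $\sum_{i=1}^n\phi_x(i)$ is maximized at some $x=1/k$ with $1\le k\le n$. Its value there is $1+(1-1/k)\sum_{i=k}^{n-1}1/i$.

Put $\Lambda=\ln n$. This value equals
$$\Lambda+1-\Big(\ln k+\frac\Lambda k\Big)+O\Big(\frac{1+\ln k}{k}\Big).$$
The term $\ln k+\Lambda/k$ is at least $1+\ln\Lambda$, with equality up to $o(1)$ at $k=\lceil\Lambda\rceil$. For $k<\sqrt\Lambda$ it exceeds $\sqrt\Lambda$, so such $k$ are eventually not optimal. For $k\ge\sqrt\Lambda$ the error term is $o(1)$. The asymptotic formula follows.

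*Item 2.* We have $\phi_x(k)\le1/k$, so $\rho\le m$. If $q\ge2$ is an integer with $q^m\le n$, take $k_i=q^i$ and $x=1/q$. Each summand is then at least $(1-1/q)^2$. Let $q\to\infty$. ∎

### Proof of Theorem 3

Let $S_j=r_1+\dots+r_j$ and $S=S_{a-1}=a(a-1)/2$. Note that $jr_j\le S_j$ and $a\ell\le n$.

*Upper bound.* By (7), $r_jD(y)\le V+y\delta_j$ for $y\ge0$. Summing over $1\le j<a$ gives $S\,D(y)\le(a+y)V$. Hence, for $j<a$,
$$\mathbb E_v\,w_j(F,v)=\int_0^{f_j}D\Big(j+\frac{F_{j-1}}s\Big)ds\le\frac VS\int_0^{f_j}\Big(2a+\min\Big\{n,\frac{F_{j-1}}s\Big\}\Big)ds.$$
For $0<\lambda\le n$,
$$\int_0^{f_j}\min\Big\{n,\frac{F_{j-1}}s\Big\}ds\le\lambda f_j+\int_\lambda^n\frac{F_{j-1}}u\,du=\lambda f_j+F_{j-1}\ln\frac n\lambda.$$
Choose $\lambda=j\ell$, so that $\ln(n/\lambda)=\ln(a/j)+\ell$. For an optimal $F$ in (2),
$$\frac WV\le\frac1S\sum_{j=1}^{a-1}r_j\Big(2af_j+\ln\frac aj+\ell\,(jf_j+F_{j-1})\Big).$$

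Since $r_j/S\le2/a$, the first term contributes at most 4, and the second at most $\frac2a\ln(a^a/a!)\le2$. For the third,
$$r_j(jf_j+F_{j-1})\le S_jf_j+r_jF_{j-1}=S_jF_j-S_{j-1}F_{j-1}.$$
This telescopes, so the third term contributes at most $\ell$.

*Lower bound.* We may assume $\ell>1$. Let the prior be uniform on $\{1,\dots,n\}$. Then $V_j\le S_j/n$ by induction from (6), because $(j-1)r_j\le S_{j-1}$ gives
$$\Big(1-\frac1k\Big)\frac{S_{j-1}}n+\frac{r_j(j-1+k)}{nk}\le\frac{S_j}n\qquad(k\ge1).$$
So $V\le S/n$.

Put $f_j=x=1/(a\ell)$ for $1\le j<a$, and place the remaining mass at 0. Then $F_0\ge1-1/\ell$, so
$$W\ge\frac Sn\Big(1-\frac1\ell\Big)\sum_{v=1}^n\min\Big\{x,\frac1v\Big\}\ge\frac Sn\Big(1-\frac1\ell\Big)\ln(nx)=\frac Sn(\ell-1).\qquad∎$$

## 5. Proof of Theorem 4

Consider commitments that never bid above the optimizer's value, and let $F$ denote the distribution function of the resulting bid. Zero is a best response for value $v$ exactly when
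$$v(F_j-F_0)\le jF_j\quad\text{for all }j.\tag{9}$$
Let $B(v)$ be the largest utility against bid zero among such commitments satisfying (9). It has three properties.

- $B$ is nonincreasing and $D(v)B(v)\le V$, since (9) for $v$ implies (9) for all smaller values.
- $B(0)=B(1)$, since (9) always holds for $v\le1$.
- $B(k+1)\ge\frac k{k+1}B(k)$, by replacing the bid with zero with probability $1/(k+1)$.

The first property gives $\mathbb E\,B(v)\le mV$. Together they give
$$\mathbb E\,B(v)=B(n)+\sum_{k=1}^{n-1}D(k)\big(B(k)-B(k+1)\big)\le V\sum_{k=1}^n\frac1k.$$

Now fix a strategy in the repeated game, with optimizer values $a_t$. Use the notation of Section 2.2, with $z=\gamma T+N$. Fix $v$, and call round $t$ *counted* if it is a $v$-win and $b_t\le a_t$. Let $A'_j$ be the number of counted rounds with $b_t\le j$. Then $vA'_j\le jX_j$, by Lemma 7 if $j<v$ and trivially otherwise.

Define a commitment as follows. With value $u$, bid $j\ge1$ with probability
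$$\frac{\mathbb E\,\#\{t\text{ counted}:a_t=u,\ b_t=j\}}{(T+z)\Pr[a_1=u]},$$
and otherwise bid zero. These probabilities sum to at most 1. The commitment satisfies
$$F_j-F_0=\frac{\mathbb EA'_j}{T+z},\qquad F_j=1-\frac{\mathbb E[A'_n-A'_j]}{T+z}\ge\frac{\mathbb EX_j}{T+z}.$$
So (9) holds, and
$$\mathbb E\sum_{t\text{ counted}}(a_t-b_t)\le(T+z)B(v).$$

As in Section 2.3, beating a near-leading bid implies a $v_t$-win, and $v_t$ is independent of $(a_t,b_1,\dots,b_t)$. By (MB), the expected utility is at most $(T+z)\,\mathbb E\,B(v)+n^2\gamma T$. Since $B\le n$, the theorem follows. ∎

## 6. Proof of Theorem 5

### 6.1 Part (a)

Fix a realization $\mathcal G'$. For each original action $i$ that is played, and each pure strategy $f$, put
$$h_i(f)=\max_{t:\,i_t=i}u'_O(i'_t,f).$$
Define the polytope
$$P_i=\Big\{g\in\mathbb R^{N\times C}:\ |g(j,c)|\le p_c\ \ \forall j,c,\quad\sum_cg(f(c),c)\le h_i(f)\ \ \forall f\Big\}.$$

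The new game has an action $(i,g)$ for each vertex $g$ of each $P_i$. This action gives the learner $u_L(i,\cdot,\cdot)$. It gives the optimizer $g(j,c)/p_c$, or 0 if $p_c=0$.

In round $t$, play a vertex of $P_{i_t}$ maximizing $\langle g,\beta_t\rangle$. The vector $(p_cu'_O(i'_t,j,c))_{j,c}$ belongs to $P_{i_t}$, so the optimizer's total utility does not decrease.

The Stackelberg utility does not increase. Given a commitment in the new game and a best response $f$, replace each $(i,g)$ by an action $i'_t$ attaining $h_i(f)$. The learner's utilities are unchanged, so $f$ remains a best response. The optimizer earns at least as much in $\mathcal G'$.

It remains to count vertices. Put $d=NC$. At each vertex of $P_i$, choose $d$ tight constraints with linearly independent outward normals. These normals are integer vectors of $\ell_1$-norm at most $C$. With the origin they span a simplex of volume at least $1/d!$.

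An interior point of this simplex is a linear functional maximized over $P_i$ only at that vertex. So the simplices have disjoint interiors. They lie in the $\ell_1$-ball of radius $C$, whose volume is $(2C)^d/d!$. Thus $P_i$ has at most $(2C)^{NC}$ vertices. ∎

### 6.2 Part (b)

We use the following theorem [BP]. There is $c>0$ such that, for every large $d$, some $d$-dimensional polytope with vertices in $\{0,1\}^d$ has at least $(cd/\log d)^{d/4}$ facets.

Identify pure strategies on the first $C-1$ contexts with the vertices of $\Delta([N])^{C-1}$.

**Lemma 9.** Let $C\ge C_0$ and $N\ge2$. There are a set $R$ of vertices, a vertex $f^*$ in the affine hull $\mathcal A$ of $R$, and $k\ge C^{NC/20}$ distinct affine functions $g_1,\dots,g_k$ on $\mathcal A$ such that, for every $s$:

- $g_s\le0$ on $R$, and $g_s(f^*)=1$;
- the set $Z_s=\{f^*\}\cup\{f\in R:g_s(f)=0\}$ affinely spans $\mathcal A$.

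*Proof.* Let $d=C-2$, and let $P$ be the polytope from [BP]. A facet inequality of $P$ that is valid on the whole cube defines a facet of the cube. So all but at most $2d$ of these inequalities are violated by some cube vertex.

For large $d$, a single $q\in\{0,1\}^d$ therefore violates $L\ge d^{d/6}$ of them. Write these as $e_l\le0$ for $l\in[L]$, where $e_l$ is affine and $e_l(q)=1$.

For $1\le b\le\lfloor N/2\rfloor$, $u\in\{0,1\}^d$ and $y\in\{0,1\}$, define a pure strategy $[b,u,y]$. It plays $2b-1+u_c$ in context $c\le d$, and $1+y$ in context $d+1$. Let $\mathcal A$ be the affine hull of all these strategies. The affine functions on $\mathcal A$ are exactly those given by
$$[b,u,y]\mapsto\alpha_b(u)+\tau y,$$
with each $\alpha_b$ affine and $\tau$ real. Indeed, every coordinate has this form. Conversely, $y$, the indicator of a given $b$, and its product with each $u_c$ are sums of coordinates.

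Let $R$ consist of all $[b,u,0]$ with $u$ a vertex of $P$, and all $[b,q,1]$. Let $f^*=[1,q,0]$. An affine function vanishing on $R$ has every $\alpha_b=0$, and then $\tau=0$. So $R$ spans $\mathcal A$.

For each tuple $(l_b)\in[L]^{\lfloor N/2\rfloor}$, define $g([b,u,y])=e_{l_b}(u)-y$. These functions are distinct and have the first property. There are at least $d^{dN/18}\ge C^{NC/20}$ of them, for $C$ large.

Finally, suppose an affine function vanishes on the corresponding set $Z_s$. Vanishing on the facets gives $\alpha_b=t_be_{l_b}$ for scalars $t_b$. Vanishing at $[b,q,1]$ gives $t_b=-\tau$. Vanishing at $f^*$ gives $t_1=0$. So the function is zero. ∎

Put $Z_0=R$ and $g_0=0$. For $0\le s\le k$, let $x_s$ be the barycenter of $Z_s$. Let $\nu_0$ be the average of the uniform distributions on $Z_0,\dots,Z_k$. Its support is $R\cup\{f^*\}$.

Write $f^*=\sum_{f\in R}c_ff$ as a rational affine combination. Let $\sigma$ be the signed measure of total mass zero given by
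$$\sigma(\psi)=\psi(f^*)-\sum_{f\in R}c_f\psi(f).$$

**Lemma 10.** For small rational $\eta>0$, the measure $\nu=\nu_0-\eta\sigma$ is a probability distribution with two properties.

1. If $h_0,\dots,h_k$ are affine functions on $\mathcal A$ and two of them coincide, then $\frac1{k+1}\sum_sh_s(x_s)\le\mathbb E_{f\sim\nu}\max_sh_s(f)$.
2. We have $\nu\notin\mathcal K$. Here $\mathcal K$ is the compact set of averages $\frac1{k+1}\sum_s\mu_s$, where each $\mu_s$ is a distribution on pure strategies with mean $x_s$.

*Proof.* Since $\nu_0$ is positive on the support of $\sigma$, the measure $\nu$ is a probability distribution for small $\eta$.

For property 1, fix two indices $i\ne j$. Consider all tuples $(h_0,\dots,h_k,\psi)$ in which the $h_s$ are affine, $h_i=h_j$, and $\psi:R\cup\{f^*\}\to\mathbb R$ satisfies $\psi\ge h_s$ for all $s$. These tuples form a polyhedral cone. On this cone the linear functional
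$$\Gamma=\mathbb E_{\nu_0}\psi-\frac1{k+1}\sum_sh_s(x_s)=\frac1{k+1}\sum_s\frac1{|Z_s|}\sum_{f\in Z_s}\big(\psi(f)-h_s(f)\big)$$
is nonnegative.

Suppose $\Gamma=0$. Then $h_s=\psi$ on $Z_s$ for every $s$. In particular, $\sigma(\psi)=\psi(f^*)-h_0(f^*)$. It follows that $h_s-h_0=\sigma(\psi)g_s$ on $Z_s$, and hence on $\mathcal A$. Since $h_i=h_j$ and $g_i\ne g_j$, we get $\sigma(\psi)=0$.

The cone is finitely generated, and each generator has $\Gamma>0$ or $\Gamma=\sigma(\psi)=0$. So $\eta\sigma(\psi)\le\Gamma$ on the whole cone for small $\eta$. There are finitely many pairs $i,j$, so one $\eta$ works for all of them. Taking $\psi=\max_sh_s$ proves property 1.

For property 2, suppose $\nu=\frac1{k+1}\sum_s\mu_s$. Then each $\mu_s$ is supported on $R\cup\{f^*\}$. On this set $g_s\le\mathbf 1_{\{f^*\}}$, with equality on $Z_s$. Hence
$$\nu(f^*)\ge\frac1{k+1}\sum_sg_s(x_s)=\nu_0(f^*).$$
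This contradicts $\nu(f^*)=\nu_0(f^*)-\eta$. ∎

**The game.** The prior is uniform, and the learner's utility is zero in contexts $1,\dots,C-1$. In context $C$, action 1 earns 0. Every other action earns $+1$ against optimizer action 1 and $-1$ against optimizer action 2. The original $u_O$ plays no role.

**The transcript.** The learner always plays action 1 in context $C$, and we extend all strategies above in this way.

- In the first $T/2$ rounds, the optimizer plays 1 and the learner plays $x_0,\dots,x_k$ equally often.
- In the last $T/2$ rounds, the optimizer plays 2 and the learner plays each pure $f$ with frequency $\nu(f)$.

The frequencies are rational, so this defines a transcript for all multiples $T$ of a fixed integer. As in the examples of [RZ], it is produced by a reward-based algorithm following a fixed schedule.

**The regret is linear.** In the second half, the decompositions into pure strategies are forced. In the first half, the average of any choice of decompositions is some $\nu'\in\mathcal K$.

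For each $f$ with $\nu'(f)>\nu(f)$, swap its action in context $C$ to 2. This gains
$$\frac T{2C}\sum_f\big(\nu'(f)-\nu(f)\big)_+ .$$
The set $\mathcal K$ is compact, does not depend on $T$, and does not contain $\nu$. So this quantity is at least $\kappa T$ for a constant $\kappa>0$.

**Few actions give no gain.** Take a realization $\mathcal G'$ with at most $k$ optimizer actions. The optimizer's utility from each action is an affine function on $\mathcal A$. Let $\psi_1$ and $\psi_2$ be the pointwise maxima over the actions used in the first and second half, respectively.

For each $s\in\{0,\dots,k\}$, let $h_s$ be the function of a first-half action attaining $\psi_1(x_s)$. Two of these $k+1$ functions coincide. By Lemma 10, the optimizer's average utility is at most
$$\frac1{2(k+1)}\sum_sh_s(x_s)+\frac12\,\mathbb E_\nu\psi_2\ \le\ \mathbb E_{f\sim\nu}\,\frac{\psi_1(f)+\psi_2(f)}2 .$$

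For each $f$ in the support of $\nu$, mix equally between a first-half action attaining $\psi_1(f)$ and a second-half action attaining $\psi_2(f)$. Every learner strategy then earns zero, so $f$ is a best response. Hence $(\psi_1(f)+\psi_2(f))/2\le V(\mathcal G')$, and the gain is at most zero. ∎
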